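\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,euscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\Bc{{\mathcal B}}
\newcommand\Rc{{\mathcal R}}
\newcommand\HEu{{\EuScript H}}
\newcommand\KEu{{\EuScript K}}
\newcommand\Cpx{{\mathbb C}}
\newcommand\Tt{{\widetilde T}}
\newcommand\eps{\epsilon}

\begin{document}

\title[Aluthge iterates and totally disconnected spectra]
{Iterates of the Aluthge transform for operators with totally disconnected spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A10, (47A13, 47A35, 47B15)}
\keywords{Aluthge transform, totally disconnected spectrum, Riesz idempotent, ergodic average}

\begin{abstract}
We prove that the iterated Aluthge transforms of a Hilbert space operator converge in norm to a normal operator whenever the spectrum is totally disconnected. Every other compact subset of the plane is the spectrum of an operator whose iterates diverge in the weak operator topology. This answers, in terms of the spectrum, a question of Antezana, Pujals and Stojanoff. We also show that the limit depends continuously on the operator, which was open for singular matrices. The convergence and continuity theorems hold for the spherical Aluthge transform of commuting tuples as well. The proofs use a noncommutative form of the binomial averages of Dykema and Schultz.
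\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HEu$ is a nonzero complex Hilbert space and $\Bc(\HEu)$ is the algebra of its bounded operators. If $T\in\Bc(\HEu)$ has polar decomposition $T=V|T|$, then $\Tt=|T|^{1/2}V|T|^{1/2}$ is called its \emph{Aluthge transform}~\cite{Al90}. It has the same spectrum as $T$; see~\cite{JKP00}. We write $T^{(n)}$ for the result of applying the transform $n$ times.

Yamazaki~\cite{Y02} proved that $\|T^{(n)}\|$ tends to the spectral radius $r(T)$, and Jung, Ko and Pearcy~\cite{JKP00,JKP03} conjectured that the iterates themselves converge. Cho, Jung and Lee~\cite{CJL} found a weighted shift whose iterates have no weak operator limit. On the positive side, Dykema and Schultz~\cite{DS} obtained convergence in the trace $2$--norm for weighted shifts over measure--preserving transformations, and Antezana, Pujals and Stojanoff~\cite{APS11} proved the conjecture for matrices.

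The last three authors left two problems. The first, posed in~\cite[\S3.3]{APS08}, is to determine which operators on an infinite dimensional space have convergent iterates, with compact operators suggested as the case to begin with. A preprint of Bala~\cite{Ba} states norm convergence for compact operators. A later preprint of Stankovi\'c~\cite{St}, which treats that question as unsettled, proves convergence of the singular values of the iterates. We use neither of these. The second problem concerns the map $T\mapsto\lim_nT^{(n)}$. Its continuity is proved in~\cite{APS11} on the invertible matrices, and the singular case was left open.

We solve the first problem as far as the spectrum can decide it. \emph{The iterates converge for all operators with spectrum $K$ if and only if $K$ is totally disconnected}, and the answer is the same for the norm and weak operator topologies (Theorem~\ref{thm:dichotomy}). In particular, they converge in norm for every operator with countable spectrum. We do not give a criterion for an individual operator whose spectrum contains a nontrivial continuum. For the second problem, we show that the iterates are equicontinuous at every operator with totally disconnected spectrum (Theorem~\ref{thm:equi}). Hence the limit is continuous on all matrices and on all compact operators.

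The positive results are proved for the spherical Aluthge transform of a commuting tuple, introduced by Curto and Yoon~\cite{CY}. The analogue of Yamazaki's formula is known in that setting~\cite{FY,BCLY}, but we know of no earlier convergence theorem, even for commuting pairs of matrices.

Our starting point is the idea of~\cite{DS}. For the operators considered there, one Aluthge step replaces $\log|T|$ by the mean of itself and its translate. Thus $n$ steps give a binomial average, to which a mean ergodic theorem applies. We attach a similar average to every operator and apply it to functions of $T$ instead of $\log|T|$. Our substitute for the ergodic theorem shows that every Riesz idempotent converges exponentially fast to an orthogonal projection (Theorem~\ref{thm:idem}).

Several other ideas are borrowed. The plan of making spectral idempotents orthogonal comes from~\cite{APS11}, where it is carried out for matrices by stable manifold theory. The contractivity of $f(T)\mapsto f(\Tt)$ is due to Foia\c{s}, Jung, Ko and Pearcy~\cite{FJKP}. Lemma~\ref{lem:chain} is in the spirit of Ando's study~\cite{An04} of matrices whose norm the transform fails to reduce. The divergent examples rest on the description of limits of nilpotents by Apostol, Foia\c{s} and Voiculescu~\cite{AFV}.

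\section{An averaging formula in $\Bc(\HEu)$}\label{sec:avg}

In this section we express the Aluthge transform by means of a unital completely positive map. A reader interested only in single operators may take $d=1$ everywhere.

Let $T=(T_1,\dots,T_d)$ be a commuting tuple in $\Bc(\HEu)$. We regard it as a column operator $\HEu\to\HEu^d$, so that $\|T\xi\|^2=\sum_\nu\|T_\nu\xi\|^2$ and $|T|^2=\sum_\nu T_\nu^*T_\nu$. Its polar decomposition reads $T_\nu=V_\nu|T|$, where $e=\sum_\nu V_\nu^*V_\nu$ is the projection onto $(\ker T)^\perp$. Put $B=|T|^{1/2}$. The \emph{spherical Aluthge transform} is the tuple $\Tt$ given by
\[
\Tt_\nu=BV_\nu B.
\]
It respects orthogonal direct sums. The first lemma, and the regularization used to prove it, are found in~\cite[\S2]{DS} for $d=1$.

\begin{lemma}\label{lem:cont}
The map $T\mapsto\Tt$ is norm continuous.
\end{lemma}
\begin{proof}
For $\eps>0$ we have
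\[
\|T_\nu(B+\eps)^{-1}-V_\nu B\|\le\|B^2(B+\eps)^{-1}-B\|\le\eps .
\]
Thus $\Tt_\nu$ is the limit, uniformly on bounded sets, of the continuous functions $T\mapsto BT_\nu(B+\eps)^{-1}$.
\end{proof}

For real $t$, let $|T|^{it}$ be zero on $\ker T$. For $X\in\Bc(\HEu)$ define
\begin{align*}
\Psi_T(X)&=\frac12\Big(X+\sum_\nu V_\nu^*XV_\nu\Big),\\
\Phi_T(X)&=\int_{-\infty}^\infty|T|^{it}\,\Psi_T(X)\,|T|^{-it}\,\frac{dt}{\cosh\pi t}+(1-e)X(1-e),
\end{align*}
where the integral is taken in the weak sense. The weight has total mass one, so $\Phi_T$ is unital and completely positive. In particular, it is contractive and preserves adjoints. Note that $\Phi_T(X)$ commutes with $e$.

The next lemma is an instance of a standard integral formula for operator means; compare~\cite{HK}.

\begin{lemma}\label{lem:lyap}
For every $X\in\Bc(\HEu)$,
\begin{equation}\label{eq:lyap}
B^2\Phi_T(X)+\Phi_T(X)B^2=BXB+\sum_\nu(V_\nu B)^*X(V_\nu B).
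\end{equation}
\end{lemma}
\begin{proof}
The right side is $2B\Psi_T(X)B$, and the term $(1-e)X(1-e)$ contributes nothing to the left side. So it suffices to show, for $P\ge0$ and $W\in\Bc(\HEu)$, that $Z=\int P^{it}WP^{-it}\,dt/\cosh\pi t$ satisfies
\[
PZ+ZP=2P^{1/2}WP^{1/2}.
\]
If $P$ has finite spectrum, this follows block by block from
\[
\int_{-\infty}^\infty(a/b)^{it}\,\frac{dt}{\cosh\pi t}=\frac{2\sqrt{ab}}{a+b}\qquad(a,b>0).
\]
In general, let $P_k=\lceil kP\rceil/k$. Then $P_k\to P$ in norm and $P_k^{it}\to P^{it}$ strongly for each $t$, so the identity passes to the limit by dominated convergence.
\end{proof}

\begin{prop}\label{prop:hom}
Let $\{T\}'$ denote the algebra of operators commuting with $T_1,\dots,T_d$.
\begin{itemize}
\item[(a)] If $Y\in\{T\}'$, then $\Phi_T(Y)B=BY$, and $\Phi_T(Y)$ agrees with $Y$ on $\ker T$.
\item[(b)] The restriction of $\Phi_T$ to $\{T\}'$ is multiplicative, and $\Phi_T(T_\nu)=\Tt_\nu$. Hence $\Tt$ is a commuting tuple and $\Phi_T(\{T\}')\subseteq\{\Tt\}'$.
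\item[(c)] If $E\in\{T\}'$ is a nonzero idempotent, then $\Phi_T(E)\ne0$.
\end{itemize}
\end{prop}
\begin{proof}
For (a), we have
\[
\sum_\nu(V_\nu B)^*Y(V_\nu B)B=\sum_\nu BV_\nu^*T_\nu Y=B^3Y.
\]
Multiplying~\eqref{eq:lyap} on the right by $B$, we find that $W=\Phi_T(Y)B-BY$ satisfies $B^2W=-WB^2$. Then $W$ commutes with $B^4$, hence with $B^2$, and so $B^2W=0$. Since $W=eW$, we get $W=0$. The second assertion holds because $\ker T$ is invariant under $Y$.

The range of $B$ is dense in $(\ker T)^\perp$, so the two properties in (a) determine $\Phi_T(Y)$. They are stable under products, and $\Tt_\nu$ has them for $Y=T_\nu$. This proves (b).

If $\Phi_T(E)=0$, then by (a) the range of $E$ lies in $\ker T$ and $E$ vanishes on $\ker T$. Thus $E=E^2=0$.
\end{proof}

Write $T^{(n)}$ for the iterates of the tuple $T$, put $\Phi_n=\Phi_{T^{(n)}}$, and set
\[
X^{(n)}=\Phi_{n-1}\circ\cdots\circ\Phi_0(X),\qquad X\in\Bc(\HEu).
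\]
By Proposition~\ref{prop:hom}, this notation is consistent when $X=T_\nu$. Moreover, $Y\mapsto Y^{(n)}$ is a unital contractive homomorphism on $\{T\}'$, and $\|X^{(n)}\|$ is nonincreasing in $n$.

To see the connection with~\cite{DS}, suppose $T=U|T|$, where $|T|$ is injective and lies in an abelian von Neumann algebra normalized by the unitary $U$. On that algebra every $\Phi_n$ is the map $X\mapsto\frac12(X+U^*XU)$, so
\[
X^{(n)}=\frac1{2^n}\sum_{k=0}^n\binom nk(U^*)^kXU^k.
\]

We call $p(T)q(T)^{-1}$ a \emph{rational function} of $T$ when $p$ and $q$ are polynomials in $d$ variables and $q(T)$ is invertible. Let $\Rc$ be the norm closure of the set of these operators. It is a commutative Banach subalgebra of $\{T\}'$, and it contains the inverse of each of its elements that is invertible in $\Bc(\HEu)$. A character of $\Rc$ is determined by its values at $T_1,\dots,T_d$. We thereby identify the character space with a compact set
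\[
\Sigma(T)\subseteq\sigma(T_1)\times\cdots\times\sigma(T_d).
\]
For $d=1$ this is just $\sigma(T)$. By Shilov's idempotent theorem, the characteristic function of each clopen subset of $\Sigma(T)$ is the Gelfand transform of a unique idempotent in $\Rc$. For $d=1$ these are the Riesz idempotents.

\begin{lemma}\label{lem:alg}
Let $\mathcal I$ be the ideal of $\Rc$ consisting of all sums $\sum_\nu A_\nu T_\nu$ with $A_\nu\in\Rc$.
\begin{itemize}
\item[(a)] If $Y$ is a rational function of $T$, then $Y-c\in\mathcal I$ for some $c\in\Cpx$ with $|c|\le r(Y)$.
\item[(b)] If $E\in\Rc$ is idempotent, then $E\in\mathcal I$ or $1-E\in\mathcal I$.
\item[(c)] If $\Omega\supseteq\Sigma(T)$ is open, then $\Sigma(S)\subseteq\Omega$ for every commuting tuple $S$ sufficiently close to $T$.
\end{itemize}
\end{lemma}
\begin{proof}
If $0\notin\Sigma(T)$, then $\mathcal I=\Rc$, and (a) and (b) are trivial. Suppose $0\in\Sigma(T)$. For $Y=p(T)q(T)^{-1}$ we then have $q(0)\ne0$ and $c=p(0)/q(0)\in\sigma(Y)$. The polynomial $p-cq$ has no constant term, which gives (a). For (b), we may assume that the character corresponding to $0$ annihilates $E$. Then no character annihilates all of $T_1,\dots,T_d,1-E$. So $1\in\mathcal I+(1-E)\Rc$, and we multiply by $E$.

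For (c), let $z\notin\Sigma(T)$ and write $1=\sum_\nu A_\nu(T_\nu-z_\nu)$. Approximating the $A_\nu$ by rational functions with a common denominator gives a polynomial $q$ with $q(z)=0$ and $q(T)$ invertible. For $(S,w)$ near $(T,z)$, the operator $q(S)-q(w)$ is invertible, so $w\notin\Sigma(S)$. The sets $\Sigma(S)$ are uniformly bounded for $S$ near $T$, and compactness finishes the proof.
\end{proof}

\section{Two ergodic theorems for functions of $T$}\label{sec:erg}

In this section we study the averages $Y^{(n)}$ for $Y\in\Rc$. As in the mean ergodic theorem, the principle is that what survives the averaging must be invariant. The first lemma makes this precise for finitely many steps.

\begin{lemma}\label{lem:chain}
Let $S_0,\dots,S_k$ be commuting $d$--tuples and $D_0,\dots,D_k$ positive operators on a Hilbert space. Suppose that for $0\le j<k$ there are bounded operators $B_j\ge0$ and $V_{j,\nu}$ such that
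\begin{gather}
S_{j,\nu}=V_{j,\nu}B_j^2,\qquad S_{j+1,\nu}=B_jV_{j,\nu}B_j,\label{eq:S}\\
B_j^2D_{j+1}+D_{j+1}B_j^2=B_jD_jB_j+\sum_\nu(V_{j,\nu}B_j)^*D_j(V_{j,\nu}B_j).\label{eq:D}
\end{gather}
Suppose also that the column $S_j$ is bounded below on $\ker D_j$ for $1\le j\le k$, and that $\ker D_k\ne\{0\}$. Then there is a vector $\zeta\ne0$ such that $p(S_0)\zeta\in\ker D_0$ for every polynomial $p$ of degree at most $k$.
\end{lemma}
\begin{proof}
Let $\xi\in\ker D_{j+1}$. The quadratic form of the left side of~\eqref{eq:D} vanishes at $\xi$, so positivity gives
\begin{equation}\label{eq:incl}
B_j\xi\in\ker D_j,\qquad V_{j,\nu}B_j\xi\in\ker D_j\quad(1\le\nu\le d).
\end{equation}
Applying~\eqref{eq:D} to $\xi$ now yields $D_{j+1}B_j^2\xi=0$. Thus $\ker D_{j+1}$ reduces $B_j$. The operator $B_j$ is bounded below on this subspace, because $S_{j+1}$ is and $S_{j+1,\nu}=B_jV_{j,\nu}B_j$. Being self--adjoint, $B_j$ maps $\ker D_{j+1}$ onto itself. By~\eqref{eq:incl}, it follows that $\ker D_{j+1}\subseteq\ker D_j$.

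We find by downward induction vectors $\zeta_j\ne0$ such that $p(S_j)\zeta_j\in\ker D_j$ whenever $\deg p\le k-j$. Take any nonzero $\zeta_k\in\ker D_k$. Given $\zeta_{j+1}$, choose $\zeta_j\in\ker D_{j+1}$ with $B_j\zeta_j=\zeta_{j+1}$. Then $0\ne\zeta_j\in\ker D_j$. Since $B_jS_{j,\nu}=S_{j+1,\nu}B_j$, for $\deg p\le k-j-1$ we have
\[
S_{j,\nu}\,p(S_j)\zeta_j=V_{j,\nu}B_j\,p(S_{j+1})\zeta_{j+1},
\]
and this lies in $\ker D_j$ by~\eqref{eq:incl}. The induction is complete.
\end{proof}

We will apply the lemma in an ultrapower. Fix a free ultrafilter $\omega$ on $\mathbb N$ and let $\HEu_\omega$ be the corresponding ultrapower of $\HEu$. A bounded sequence $(X_m)$ in $\Bc(\HEu)$ defines an operator $[X_m]$ on $\HEu_\omega$, of norm $\lim_\omega\|X_m\|$, and this assignment is a unital $*$--homomorphism. Every spectral value of a self--adjoint operator $[X_m]$ is an eigenvalue, as one sees by choosing an approximate eigenvector for each $X_m$.

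Given a sequence $(n_m)$ of nonnegative integers, put
\[
\pi_j(Y)=\big[Y^{(n_m+j)}\big],\qquad Y\in\Rc,\ j\ge0.
\]
Each $\pi_j$ is a unital contractive homomorphism. Let $S_{j,\nu}=\pi_j(T_\nu)$, and form $B_j$ and $V_{j,\nu}$ in the same way from the polar decompositions of the tuples $T^{(n_m+j)}$. Then~\eqref{eq:S} holds. By Lemma~\ref{lem:lyap}, the linear relation~\eqref{eq:D} holds for any operators of the form
\begin{equation}\label{eq:orbit}
D_j=\big[\Phi_{n_m+j-1}\circ\cdots\circ\Phi_{n_m}(X_m)\big].
\end{equation}
Finally, for each $A$ in the ideal $\mathcal I$ of Lemma~\ref{lem:alg} there is a constant $C_A$ with
\begin{equation}\label{eq:ideal}
\|\pi_j(A)\xi\|\le C_A\|S_j\xi\|,\qquad\xi\in\HEu_\omega,\ j\ge0.
\end{equation}

\begin{thm}\label{thm:radius}
For every $Y\in\Rc$, we have $\lim_{n}\|Y^{(n)}\|\le r(Y)$.
\end{thm}
\begin{proof}
Both sides are $1$--Lipschitz functions on $\Rc$, so we may assume $Y=p(T)q(T)^{-1}$. Let $M=\lim_n\|Y^{(n)}\|$ and suppose $M>r(Y)$. Choose $l\ge1$ with $\|Y^l\|<M^l$, and choose $k\ge l\max(1,\deg p,\deg q)$.

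Take $n_m=m$, so that $\|\pi_j(Y)\|=M$ for all $j$. On $\HEu_\omega\oplus\HEu_\omega$, which is the ultrapower of $\HEu\oplus\HEu$, put
\[
D_j=\begin{pmatrix}M&-\pi_j(Y)^*\\-\pi_j(Y)&M\end{pmatrix}.
\]
These operators are positive and not invertible, so their kernels are nonzero. Their entries have the form~\eqref{eq:orbit}. Hence~\eqref{eq:S} and~\eqref{eq:D} hold when $S_j$, $B_j$ and $V_{j,\nu}$ act diagonally.

If $(\xi,\eta)\in\ker D_j$, then $\pi_j(Y)\xi=M\eta$ and $\pi_j(Y)^*\eta=M\xi$. Consequently,
\begin{equation}\label{eq:attain}
\|\eta\|=\|\xi\|,\qquad\|\pi_j(Y)\xi\|=M\|\xi\|.
\end{equation}
With $c$ as in Lemma~\ref{lem:alg}(a), the estimate~\eqref{eq:ideal} gives
\[
(M-|c|)\|\xi\|\le C_{Y-c}\|S_j\xi\|.
\]
Since $|c|<M$, the column $S_j\oplus S_j$ is bounded below on $\ker D_j$.

Lemma~\ref{lem:chain} and~\eqref{eq:attain} now provide $\xi\ne0$ such that
\[
\|\pi_0(Y)g(S_0)\xi\|=M\|g(S_0)\xi\|\qquad\text{whenever }\deg g\le k.
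\]
Let $\xi'=q(S_0)^l\xi$, which is nonzero because $q(S_0)$ is invertible. For $g=p^aq^{l-a}$ with $0\le a<l$, we have $g(S_0)\xi=\pi_0(Y)^a\xi'$. Therefore $\|\pi_0(Y^l)\xi'\|=M^l\|\xi'\|$, contradicting $\|Y^l\|<M^l$.
\end{proof}

For a single operator, Cauchy's formula gives $f(T)^{(n)}=f(T^{(n)})$. Since $\sigma(T^{(n)})=\sigma(T)$, we obtain the following extension of Yamazaki's theorem.

\begin{cor}
If $T\in\Bc(\HEu)$ and $f$ is holomorphic near $\sigma(T)$, then $\|f(T^{(n)})\|$ decreases to $\max_{\sigma(T)}|f|$.
\end{cor}

Theorem~\ref{thm:radius} shows that idempotents become nearly orthogonal, but this would not prevent them from rotating forever. That is excluded by the next result, which needs no hypothesis on $T$.

\begin{thm}\label{thm:idem}
Let $E\in\Rc$ be idempotent. Then there are an orthogonal projection $Q$ and constants $C>0$ and $\rho<1$ such that
\[
\|E^{(n)}-Q\|\le C\rho^n,\qquad n\ge0.
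\]
If $E\ne0$, then $Q\ne0$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:alg}(b), replacing $E$ by $1-E$ if necessary, we may assume for the proof of convergence that $E=\sum_\nu A_\nu T_\nu$ with $A_\nu\in\Rc$. Put $Z=i(E-E^*)$ and $z_n=\|Z^{(n)}\|$. The sequence $z_n$ is nonincreasing, and $Z^{(n)}=i(E^{(n)}-(E^{(n)})^*)$.

\smallskip
\emph{Step 1: $z_n$ decays exponentially.}
Let $c=\max(1,\|E\|,\|1-E\|)$ and $\eps=1/(8c^3)$. Choose a rational function $Y=p(T)q(T)^{-1}$ with $\|Y-E\|\le\eps$, and let $k=\max(1,\deg p,\deg q)$. We claim that for some $\theta<1$,
\begin{equation}\label{eq:theta}
z_{n+k}\le\theta z_n\qquad\text{for all }n.
\end{equation}
If not, there is a sequence $(n_m)$ with $z_{n_m}>0$ and $z_{n_m+k}/z_{n_m}\to1$. Form the ultrapower data for this sequence, and put
\[
E_j=\pi_j(E),\qquad K_j=\pm\big[Z^{(n_m+j)}/z_{n_m}\big].
\]
The $K_j$ are self--adjoint contractions and $\|K_k\|=1$. We choose the sign, the same for all $j$, so that $1\in\sigma(K_k)$. Then the operators $D_j=1-K_j$ are positive and of the form~\eqref{eq:orbit}, and $\ker D_k\ne\{0\}$.

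Every idempotent $F$ satisfies
\[
F^*(F-F^*)F=0=(1-F)^*(F-F^*)(1-F).
\]
Hence $E_j^*K_jE_j=0=(1-E_j)^*K_j(1-E_j)$. For $\xi\in\ker D_j$, this gives
\[
\|\xi\|^2=\langle K_j\xi,\xi\rangle=2\operatorname{Re}\langle K_jE_j\xi,(1-E_j)\xi\rangle\le2\|E_j\xi\|\,\|(1-E_j)\xi\|,
\]
and therefore
\begin{equation}\label{eq:both}
\|E_j\xi\|\ge\frac{\|\xi\|}{2c},\qquad\|(1-E_j)\xi\|\ge\frac{\|\xi\|}{2c}.
\end{equation}
Since $E\in\mathcal I$, the first inequality and~\eqref{eq:ideal} show that $S_j$ is bounded below on $\ker D_j$.

Let $\zeta$ be given by Lemma~\ref{lem:chain}. Both $\xi=q(S_0)\zeta\ne0$ and $\xi'=p(S_0)\zeta=\pi_0(Y)\xi$ belong to $\ker D_0$, and $\|\xi'-E_0\xi\|\le\eps\|\xi\|$. Applying~\eqref{eq:both} first to $\xi$ and then to $\xi'$, we get
\[
\Big(\frac1{2c}-\eps\Big)\|\xi\|\le\|\xi'\|\le2c\,\|(1-E_0)\xi'\|\le2c^2\eps\|\xi\|.
\]
Thus $1/(2c)\le3c^2\eps=3/(8c)$, which is false. This proves~\eqref{eq:theta}.

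\smallskip
\emph{Step 2: $\|E^{(n+1)}-E^{(n)}\|\le Cz_n^{1/8}$.}
Here $C$ denotes various constants independent of $n$. Fix $n$, put $F=E^{(n)}$ and $F'=E^{(n+1)}$, and write $T^{(n)}_\nu=V_\nu B^2$ with $B=|T^{(n)}|^{1/2}$. Let $P$ be the orthogonal projection onto the range of $F$, and let $J=2P-1$. The block form of $F$ relative to $P$ shows that $\|F-P\|=z_n$.

Since $F$ commutes with $T_\nu^{(n)}$, we have $\|JT^{(n)}_\nu J-T^{(n)}_\nu\|\le Cz_n$, and hence $\|JB^4J-B^4\|\le Cz_n$. For positive $X$ and $X'$, operator monotonicity of the fourth root gives $\|X^{1/4}-(X')^{1/4}\|\le\|X-X'\|^{1/4}$. So $\|JBJ-B\|\le Cz_n^{1/4}$, and therefore
\[
\|BF-FB\|\le Cz_n^{1/4}.
\]
From $E=\sum_\nu A_\nu T_\nu=\sum_\nu T_\nu A_\nu$ we obtain $F=LB$ and $F'=BL'$, where
\[
L=\sum_\nu A_\nu^{(n)}V_\nu B,\qquad L'=\sum_\nu V_\nu BA_\nu^{(n+1)}
\]
have norms at most $C$. Let $W=F'-F$. By Proposition~\ref{prop:hom}(a), $WB=BF-FB$. Hence
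\begin{align*}
WW^*&=W(F'-F^*)+W\big((F')^*-F'\big)\\
&=(BF-FB)(L'-L^*)+W\big((F')^*-F'\big),
\end{align*}
and $\|W\|^2\le Cz_n^{1/4}+Cz_{n+1}\le Cz_n^{1/4}$, as required.

\smallskip
The two steps show that $E^{(n)}$ converges exponentially fast. The limit $Q$ is idempotent, and it is self--adjoint because $z_n\to0$. Finally, if $E$ is any nonzero idempotent in $\Rc$, then Proposition~\ref{prop:hom}(c) gives $\|E^{(n)}\|\ge1$ for all $n$, so its limit is nonzero.
\end{proof}

\section{Convergence and continuity of the limit}\label{sec:conv}

We now combine the two theorems of Section~\ref{sec:erg}. They show that the oscillation of the iterates is controlled by the size of the components of the spectrum. A polydisc of radius $\delta$ will mean a set $\{w\in\Cpx^d\mid\max_\nu|w_\nu-z_\nu|<\delta\}$.

\begin{prop}\label{prop:osc}
Suppose that every connected component of $\Sigma(T)$ lies in some polydisc of radius $\delta$. Then there is a commuting tuple $N$ of normal operators such that
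\[
\limsup_{n\to\infty}\|T_\nu^{(n)}-N_\nu\|\le\delta,\qquad1\le\nu\le d.
\]
The joint spectrum of $N$ is finite and is within Hausdorff distance $\sqrt d\,\delta$ of $\Sigma(T)$. In particular, $\limsup_{m,n\to\infty}\|T_\nu^{(m)}-T_\nu^{(n)}\|\le2\delta$.
\end{prop}
\begin{proof}
In a compact Hausdorff space, each component is the intersection of its clopen neighborhoods. By compactness, we can therefore partition $\Sigma(T)$ into nonempty clopen sets $\Omega_1,\dots,\Omega_s$, with $\Omega_a$ contained in a polydisc of radius $\delta$, say with center $z^a$. Let $E_a\in\Rc$ be the corresponding idempotents. By Theorem~\ref{thm:idem}, $E_a^{(n)}$ converges to a nonzero orthogonal projection $Q_a$. These projections are mutually orthogonal and sum to $1$.

Put $N_\nu=\sum_az^a_\nu Q_a$. The joint spectrum of $N$ is $\{z^1,\dots,z^s\}$. The element $Y=T_\nu-\sum_az^a_\nu E_a$ of $\Rc$ has spectral radius less than $\delta$, and
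\[
T_\nu^{(n)}-N_\nu=Y^{(n)}+\sum_az_\nu^a\big(E_a^{(n)}-Q_a\big).
\]
Now apply Theorem~\ref{thm:radius}.
\end{proof}

\begin{thm}\label{thm:conv}
If $\Sigma(T)$ is totally disconnected, then $T^{(n)}$ converges in norm to a commuting tuple $T^{(\infty)}$ of normal operators whose joint spectrum is $\Sigma(T)$. In particular, the Aluthge iterates of an operator with totally disconnected spectrum converge in norm to a normal operator with the same spectrum.
\end{thm}
\begin{proof}
Proposition~\ref{prop:osc} applies for every $\delta>0$. So the sequence is Cauchy, and its limit is also the norm limit of the normal tuples $N$ as $\delta\to0$. For a commuting normal tuple $N$, the distance from $w\in\Cpx^d$ to the joint spectrum equals $\inf_{\|\xi\|=1}\|(N-w)\xi\|$. The joint spectrum is thus continuous on such tuples, which identifies that of $T^{(\infty)}$.
\end{proof}

In the next theorem, nothing is assumed about the spectra of the approximating tuples.

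\begin{thm}\label{thm:equi}
Suppose $\Sigma(T)$ is totally disconnected, and let $S_1,S_2,\dots$ be commuting tuples converging in norm to $T$. Then
\[
\lim_{k\to\infty}\ \sup_{n\ge0}\|S_k^{(n)}-T^{(n)}\|=0.
\]
Consequently, $T\mapsto T^{(\infty)}$ is norm continuous on the set of commuting tuples with $\Sigma(T)$ totally disconnected. The iterates converge uniformly on each norm compact subset of this set.
\end{thm}
\begin{proof}
Let $\delta>0$. Cover $\Sigma(T)$ by finitely many disjoint open sets, each lying in a polydisc of radius $\delta$, and let $\Omega$ be their union. The tuple $T\oplus T\oplus\cdots$ has the same set $\Sigma$ as $T$. By Lemma~\ref{lem:alg}(c), for $k_0$ large enough the tuple
\[
W=T\oplus S_{k_0}\oplus S_{k_0+1}\oplus\cdots
\]
satisfies $\Sigma(W)\subseteq\Omega$. Every component of $\Sigma(W)$ then lies in a polydisc of radius $\delta$. Proposition~\ref{prop:osc} gives $n_0$ such that $\|W^{(n)}-W^{(n_0)}\|\le3\sqrt d\,\delta$ for all $n\ge n_0$, and the same bound holds for each summand of $W$.

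By Lemma~\ref{lem:cont}, $S_k^{(n)}\to T^{(n)}$ as $k\to\infty$ for each $n\le n_0$. Hence
\[
\limsup_{k\to\infty}\ \sup_{n\ge0}\|S_k^{(n)}-T^{(n)}\|\le6\sqrt d\,\delta.
\]
This proves the first assertion. The others hold for any equicontinuous, pointwise convergent sequence of maps.
\end{proof}

Since $\Sigma(T)\subseteq\prod_\nu\sigma(T_\nu)$, these theorems apply whenever each $T_\nu$ has totally disconnected spectrum. This includes algebraic, polynomially compact and Riesz operators. We single out two cases.

\begin{cor}
The map $T\mapsto T^{(\infty)}$ is continuous on all of $M_k(\Cpx)$, and the Aluthge iterates converge to it uniformly on bounded sets. The same is true of the spherical Aluthge iterates of commuting $d$--tuples in $M_k(\Cpx)$.
\end{cor}

\begin{cor}
The Aluthge iterates of a compact operator $T$ converge in norm to a compact normal operator that depends continuously on $T$. If $T$ is in the Schatten class $\mathcal S_p$, where $0<p<\infty$, then $\|T^{(n)}-T^{(\infty)}\|_p\to0$.
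\end{cor}
\begin{proof}
The iterates are compact, so only the last assertion needs proof. By~\cite[Remark~3.12]{AMS}, the singular values of a compact operator satisfy $\prod_{l\le j}s_l(\Tt)\le\prod_{l\le j}s_l(T)$. Hence, for all $n\le\infty$,
\[
s_j(T^{(n)})\le g_j:=\big(s_1(T)\cdots s_j(T)\big)^{1/j}.
\]
Carleman's inequality gives $\sum_jg_j^p<\infty$. We have $s_{2j-1}(T^{(n)}-T^{(\infty)})\le2g_j$, and each singular value of $T^{(n)}-T^{(\infty)}$ tends to zero. Dominated convergence completes the proof.
\end{proof}

\section{Some examples with connected spectrum}\label{sec:ex}

In this section $d=1$, and all Hilbert spaces are separable and infinite dimensional. We show that the hypothesis of Theorem~\ref{thm:conv} cannot be weakened. The idea is that an operator with connected spectrum may be very close to one whose spectrum is a single point, and the iterates of the latter eventually collapse to a scalar.

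We use the following theorem of Apostol, Foia\c{s} and Voiculescu~\cite{AFV}; see also~\cite[Theorem~5.1]{He}. \emph{An operator $A$ is a norm limit of nilpotent operators if and only if its spectrum and its essential spectrum are connected and contain $0$, and $A-\lambda$ has index zero whenever it is semi--Fredholm.}

\begin{thm}\label{thm:div}
Let $\Gamma\subseteq\Cpx$ be compact and connected, with more than one point. Then there is an operator $S$ with $\sigma(S)\subseteq\Gamma$ such that, for every $\lambda\in\Gamma$, some subsequence of $(S^{(n)})$ converges to $\lambda1$ in the $*$--strong operator topology.
\end{thm}
\begin{proof}
Let $N\in\Bc(\KEu)$ be normal with spectrum $\Gamma$. Let $\HEu=\KEu\oplus\KEu\oplus\cdots$, and let $\HEu_k$ be the sum of the first $k$ summands. Choose a sequence $(\lambda_k)_{k\ge1}$ in $\Gamma$ having every point of $\Gamma$ as a cluster point. Put $S_0=N\oplus N\oplus\cdots$, $\eps_0=1$ and $n_0=0$.

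We construct $A_k\in\Bc(\HEu_k)$, integers $n_k>n_{k-1}$ and numbers $0<\eps_k\le\eps_{k-1}/2$ such that, with $S_k=A_k\oplus N\oplus N\oplus\cdots$, the following hold:
\begin{itemize}
\item[(i)] $A_k-\lambda_k$ is nilpotent and $\|S_k-S_{k-1}\|\le\eps_{k-1}/2$;
\item[(ii)] $\|A_k^{(n_k)}-\lambda_k\|<1/k$;
\item[(iii)] if $\|S-S_k\|\le\eps_k$, then $\|S^{(n_k)}-S_k^{(n_k)}\|<1/k$ and every point of $\sigma(S)$ is within $1/k$ of $\Gamma$.
\end{itemize}

Suppose the choices have been made up to $k-1$. Let $A=A_{k-1}\oplus N\in\Bc(\HEu_k)$, or $A=N$ if $k=1$. Then $\sigma(A)=\Gamma$. Since $\Gamma$ has no isolated points, the range of $N-\lambda$ is not closed for any $\lambda\in\Gamma$. Thus $A-\lambda$ is semi--Fredholm only when it is invertible, and the essential spectrum of $A$ is also $\Gamma$. The theorem quoted above applies to $A-\lambda_k$ and gives $A_k$ satisfying (i). As $\sigma(A_k)=\{\lambda_k\}$, Theorem~\ref{thm:conv} gives $n_k$ satisfying (ii). Finally, $\sigma(S_k)=\Gamma$, so Lemmas~\ref{lem:cont} and~\ref{lem:alg}(c) give $\eps_k$ satisfying (iii).

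The operators $S_k$ converge in norm to an operator $S$ with $\|S-S_k\|\le\eps_k$ for all $k$. By (iii), $\sigma(S)\subseteq\Gamma$. We have $S_k^{(n_k)}=A_k^{(n_k)}\oplus N\oplus N\oplus\cdots$, so for $\xi\in\HEu_k$, conditions (ii) and (iii) yield
\[
\|(S^{(n_k)}-\lambda_k)\xi\|\le\tfrac2k\|\xi\|,\qquad\|(S^{(n_k)}-\lambda_k)^*\xi\|\le\tfrac2k\|\xi\|.
\]
The iterates are bounded and the union of the increasing subspaces $\HEu_k$ is dense. Therefore $S^{(n_k)}-\lambda_k\to0$ in the $*$--strong topology, and the theorem follows from the choice of $(\lambda_k)$.
\end{proof}

Taking $\Gamma$ to be a line segment shows that the constant $2$ in the last assertion of Proposition~\ref{prop:osc} is optimal. We can now state the characterization announced in the introduction.

\begin{thm}\label{thm:dichotomy}
Let $\HEu$ be separable and infinite dimensional, and let $K\subseteq\Cpx$ be nonempty and compact. The following are equivalent:
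\begin{itemize}
\item[(a)] $K$ is totally disconnected;
\item[(b)] for every $T\in\Bc(\HEu)$ with spectrum $K$, the Aluthge iterates of $T$ converge in norm to a normal operator;
\item[(c)] for every $T\in\Bc(\HEu)$ with spectrum $K$, the Aluthge iterates of $T$ converge in the weak operator topology.
\end{itemize}
\end{thm}
\begin{proof}
Theorem~\ref{thm:conv} shows that (a) implies (b), and (b) clearly implies (c). Suppose $K$ has a component $\Gamma$ with more than one point. Let $S$ be given by Theorem~\ref{thm:div}, and let $N$ be a normal operator with spectrum $K$. Then $T=S\oplus N$ has spectrum $K$, and $T^{(n)}=S^{(n)}\oplus N$ has $\lambda1\oplus N$ as a weak operator cluster point for every $\lambda\in\Gamma$. So (c) fails.
\end{proof}

\end{document}
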